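\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}

\title{\bf Canonical covers of degree 3:\\ geometric genus, base locus and irregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study complex surfaces whose canonical map has degree $3$ onto a canonical surface. We prove that the possible values of their irregularity are exactly $0$, $1$ and $2$, and that every geometric genus from $4$ to $13$ occurs. Our examples include canonical systems with fixed curves, a canonical system with ten base points, and a cover which is not Galois.

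\medskip\noindent
\textbf{Mathematics Subject Classification (2020):} 14J29.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth minimal complex surface of general type whose canonical map $\varphi_{|K_X|}$ is generically finite of degree $d$ onto a surface $\Sigma\subset\PP^{p_g(X)-1}$. A.~Beauville \cite[Th\'eor\`eme 3.1]{Be1} proved that either $p_g(\Sigma)=0$, or $p_g(\Sigma)=p_g(X)$ and $\Sigma$ is a surface of general type with birational canonical map. In the second case we call $X$ a \emph{canonical cover of degree $d$}. Castelnuovo's inequality \cite[Remarque 5.6]{Be1} and the Bogomolov--Miyaoka--Yau inequality then give
\begin{equation}\label{basic}
d\,(3p_g(X)-7)\le d\deg\Sigma\le K_X^2\le 9\chi(\OO_X).
\end{equation}
Hence $d\le 9$. The value $9$ was recently excluded by L.~Borisov, C.~Rito and X.~Roulleau \cite{BRR}.

The first canonical covers of degree $3$ are due to R.~Pardini \cite{Pa2} and S.-L.~Tan \cite{Ta1}; they have $p_g\le 8$ and $K^2=9p_g-18$. Examples with $p_g=4$ and $K^2=15$ were given by W.~Barth \cite{Ba} and Rito \cite{Ri2}. N.~Bin \cite{Bin} found the first examples with base points; they have $p_g\le 6$ and at most six base points. Rito \cite{Ri1} constructed a surface with $p_g=12$ and $K^2=117$ whose canonical map has degree $3$ or $9$, and conjectured that the degree is $3$. All these surfaces are regular. Tan \cite{Ta2} showed that a $3$-divisible set of $18$ cusps on a quintic would give an example with $q=2$. In the other direction, \eqref{basic} gives $q(X)\le 3$ when $d=3$, and this is the bound recorded in the survey \cite[\S2.2]{MP}.

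We prove the following two theorems.

\begin{Theorem}\label{thm1}
For every integer $p$ with $4\le p\le 13$ there is a canonical cover of degree $3$ with $p_g=p$. More precisely, there are canonical covers $X$ of degree $3$ as follows:
\[
\begin{tabular}{|c|c|c|c|c|}
\hline
$K_X^2$&$p_g(X)$&$q(X)$&$\deg\Sigma$&Base locus of $|K_X|$\\ \hline
$126$&$13$&$0$&$42$&empty\\ \hline
$117$&$12$&$0$&$39$&empty\\ \hline
$90$&$11$&$0$&$30$&empty\\ \hline
$81$&$10$&$0$&$27$&empty\\ \hline
$72$&$9$&$0$&$24$&empty\\ \hline
$54$&$8$&$0$&$18$&empty\\ \hline
$53$&$7$&$0$&$15$&one elliptic curve\\ \hline
$52$&$6$&$0$&$12$&two elliptic curves\\ \hline
$51$&$5$&$0$&$9$&three elliptic curves\\ \hline
$40$&$4$&$0$&$10$&ten points\\ \hline
\end{tabular}
\]
\end{Theorem}

\begin{Theorem}\label{thm2}
Every canonical cover $X$ of degree $d\ge 3$ has $q(X)\le 2$. For $d=3$ each of the values $0$, $1$, $2$ occurs. More precisely, there are canonical covers $X$ of degree $3$ as follows:
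\[
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$K_X^2$&$p_g(X)$&$q(X)$&$\deg\Sigma$&Base locus of $|K_X|$&$\CC(X)/\CC(\Sigma)$\\ \hline
$36$&$6$&$2$&$12$&empty&Galois\\ \hline
$18$&$4$&$1$&$6$&empty&not Galois\\ \hline
\end{tabular}
\]
\end{Theorem}

Theorem \ref{thm2} determines the range of the irregularity. We do not determine the range of the geometric genus: we do not know whether $p_g\ge 14$ can occur.

The surfaces with $5\le p_g\le 11$ are $\ZZ_3^2$-covers of rational surfaces, following the method of \cite{Pa2,Ta1,Bin}. The row with $p_g=8$ has the invariants of one of Tan's examples. Each cover is given by three curves $g_1=0$, $g_2=0$, $g_3=0$. We arrange their singular points so that the three surfaces $z^3=g_i^2g_j$ have $p_g=0$, while the surface $w^3=g_1g_2g_3$ has birational canonical map. The new ingredient is the choice of the curves.

The other three surfaces of Theorem \ref{thm1} are \'etale cyclic covers of surfaces with $p_g=0$. The use of fake projective planes here is Rito's idea, and the surface with $p_g=12$ is the one in his conjecture. For $p_g=12$ and $13$, projective models of the $\ZZ_3$-quotients were found by computer in \cite{BBF} and \cite{BF}, and the birationality of their canonical maps is implicit in those models. We give a short proof which needs no equations.

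\medskip
\noindent\textbf{Notation and conventions.} We work over $\CC$ and put $\omega=e^{2\pi i/3}$. The symbols $\equiv$ and $\sim$ stand for linear and numerical equivalence. The invariants $p_g$, $q$ and the canonical map of a singular surface are those of a resolution.

\section{$\ZZ_3$ and $\ZZ_3^2$-coverings}

\subsection{$\ZZ_3$-coverings and free actions}

If $|K_X|$ has no fixed part, then
\begin{equation}\label{basepts}
K_X^2-d\deg\Sigma=\sum_P e_P,
\end{equation}
where $P$ runs over the base points and $e_P\ge1$ is the intersection number at $P$ of two general canonical curves.

\begin{Proposition}[{\cite[Proposition 2.1]{CPT}, \cite[\S2.2]{Bin}}]\label{Z3}
Let $\ZZ_3$ act on a smooth projective surface $X$ with isolated fixed points. Suppose that the quotient has $n$ points of type $A_2$ and $m$ points of type $\frac13(1,1)$, and let $\tilde Y$ be its minimal resolution. Then
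\[
K_X^2=3K_{\tilde Y}^2+m,\qquad \chi(\OO_X)=3\chi(\OO_{\tilde Y})-\frac{2n+m}{3}.
\]
If $p_g(X)=p_g(\tilde Y)$, the $m$ fixed points of the second kind are base points of $|K_X|$.
\end{Proposition}

The next lemma is an instance of the ``going up'' principle for fixed points, for which see \cite{KS}.

\begin{Lemma}\label{free}
Let $Y$ be a normal projective surface with $q(Y)=0$, on which a group of prime order $\ell$ acts freely. If the canonical map of $Y$ is generically finite of degree less than $\ell$ onto a surface $\Sigma$, then $p_g(\Sigma)>0$.
\end{Lemma}

\begin{proof}
The group acts on $\Sigma$ and on an equivariant resolution $\tilde\Sigma$, and $q(\tilde\Sigma)=0$. If $p_g(\tilde\Sigma)=0$, the holomorphic Lefschetz formula gives a fixed point on $\tilde\Sigma$. Choose local parameters at this point which are eigenvectors. The lexicographic order of vanishing is an invariant valuation of $\CC(\Sigma)$ with residue field $\CC$. It has fewer than $\ell$ extensions to $\CC(Y)$, so each extension is invariant. The centre on $Y$ of an extension is a closed point fixed by the group, a contradiction.
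\end{proof}

\subsection{$\ZZ_3^2$-coverings branched on three curves}

Let $S$ be $\PP^2$ or $\PP^1\times\PP^1$. Let $G_1,G_2,G_3$ be curves on $S$ whose classes are congruent modulo $3\operatorname{Pic}(S)$, such that $G=G_1+G_2+G_3$ is reduced and ample. Let $g_i$ be the equation of $G_i$ in the standard affine chart. We consider the surfaces $X$ and $Y$ with function fields
\[
\CC(Y)=\CC(S)(w),\quad w^3=g_1g_2g_3,\qquad\qquad \CC(X)=\CC(Y)\bigl(\sqrt[3]{g_1^2g_2}\bigr),
\]
where $X$ is taken smooth and minimal. The non-trivial characters of the Galois group $\ZZ_3^2$ are indexed by $a=(1,1,1)$, $a=(2,2,2)$ and the six permutations of $(2,1,0)$. The first two belong to $Y$. We call the other six \emph{mixed}. Define $L_a$ by $3L_a\equiv\sum a_iG_i$, put $L=L_{111}$, and let $\JJ_a$ be the multiplier ideal of $\frac13\sum a_iG_i$.

The normalization in $\CC(X)$ of a log resolution of $(S,G)$ has quotient singularities. The eigensheaf decomposition \cite{Pa1} and local vanishing \cite[Theorem 9.4.1]{La} therefore give the standard formula (compare \cite{Es})
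\begin{equation}\label{eigen}
H^j(X,K_X)=\bigoplus_{a}H^j\bigl(S,\OO_S(K_S+L_a)\otimes\JJ_a\bigr),\qquad j=0,1 .
\end{equation}
For $j=0$, a section $h$ corresponds to the form $h\,\Omega/\sqrt[3]{g_1^{a_1}g_2^{a_2}g_3^{a_3}}$, where $\Omega$ is the standard $2$-form of the affine chart.

We assume that all local branches of $G$ are smooth, and that every singular point of $G$ is either a node or one of the following \emph{special points}. Here $m=(m_1,m_2,m_3)$ lists the multiplicities of $G_1,G_2,G_3$, and is given up to permutation.
\begin{center}
\begin{tabular}{lll}
Type I:& an ordinary triple point,& $m=(1,1,1)$;\\
Type II:& an ordinary quadruple point,& $m=(2,2,0)$;\\
Type III:& three branches, any two with intersection number $3$,& $m=(2,1,0)$;\\
Type IV:& an ordinary triple point,& $m=(2,1,0)$.
\end{tabular}
\end{center}
The ideal $\JJ_a$ is trivial away from the special points. At a special point put $n=\sum a_im_i$, so that $n\le 8$. One blow-up, or three for type III, gives a log resolution, from which we read off the following.
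\begin{itemize}
\item For types I, II and IV, $\JJ_a$ is trivial if $n\le5$, and is the maximal ideal otherwise.
\item For type III, take local coordinates $(u,y)$ in which one branch is $y=0$. Then $\JJ_a$ is trivial if $n\le 3$, and is $(y,u^{n-3})$ if $n=4,5,6$.
\end{itemize}
In particular $\JJ_{111}=\OO_S$.

Let $\mu\colon W\to S$ be the blow-up of $\JJ_{222}$ and write $\JJ_{222}\OO_W=\OO_W(-E)$. The surface $W$ is smooth except for one $A_2$ point over each point of type III. We have $K_W\equiv\mu^*K_S+E$ and $E^2=-s$, where $s$ is the number of special points, those of type III being counted three times. Put
\[
N=\mu^*(K_S+2L)-E .
\]

\begin{Proposition}\label{criterion}
Let $k$ be the number of points of type IV. Suppose that
\begin{enumerate}
\item[(a)] $H^0(\OO_S(K_S+L_a)\otimes\JJ_a)=0$ for every mixed $a$;
\item[(b)] $h^0(K_S+L)>0$;
\item[(c)] $|N|$ is base point free, $N^2>0$ and $-K_WN\ge3$.
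\end{enumerate}
Then $X$ is a canonical cover of degree $3$, its canonical image is birational to $Y$, and
\begin{align*}
K_X^2&=9N^2+8k, & p_g(X)&=h^0(K_S+L)+1+\tfrac12(N^2-K_WN),\\
\deg\Sigma&=3N^2, & q(X)&=\textstyle\sum_{a\ \mathrm{mixed}}h^1(\OO_S(K_S+L_a)\otimes\JJ_a).
\end{align*}
The base locus of $|K_X|$ consists of $k$ disjoint smooth elliptic curves.
\end{Proposition}

\begin{proof}
A general $C\in|N|$ is smooth and irreducible, and $\deg N|_C>2g(C)-2$. Since $h^1(\OO_W)=0$, we get $h^1(N)=0$ and $h^0(N)=1+\frac12(N^2-K_WN)$. Moreover $\mu_*\OO_W(N)=\OO_S(K_S+2L)\otimes\JJ_{222}$ and $h^1(K_S+L)=0$. So \eqref{eigen} gives the formulas for $p_g$ and $q$.

The image of $W$ under $|N|$ has degree at least $h^0(N)-2>N^2/2$, so $|N|$ is birational. Thus the ratios of the forms with $a=(2,2,2)$ generate $\CC(S)$. By (a) and (b), the ratios of all the $2$-forms on $X$ generate $\CC(S)(w)=\CC(Y)$. Hence $X$ is a canonical cover of degree $3$.

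Let $\pi\colon X'\to W$ be the normalization of $W$ in $\CC(X)$. Identify the Galois group with $\FF_3^3/\langle(1,1,1)\rangle$. The inertia group of a curve on $W$ is generated by the vector of its multiplicities in $\mu^*G_1,\mu^*G_2,\mu^*G_3$. So the exceptional curves of types I and III are not branched. One of type II has the same inertia group as the $G_i$ which does not pass through the point. Those of type IV, say $e_1,\dots,e_k$, have inertia group $\operatorname{Gal}(\CC(X)/\CC(Y))$. The reduced branch divisor is therefore
\[
B=\mu^*G-3E+\textstyle\sum e_j .
\]
It has only nodes and avoids the singular points of $W$. The two inertia groups at a node of $B$ are distinct, except at the non-special nodes of the curves $G_i$, above which $X'$ has points of type $A_2$. Near the singular points of $W$ the map $\pi$ is \'etale in codimension one. Hence $X'$ has canonical singularities.

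Write $\pi^*e_j=3R_j$ and $R=\sum R_j$. The curve $R_j$ is a cyclic triple cover of $e_j$ branched at three points, so it is elliptic. It lies in the smooth locus of $X'$, and $R_j^2=-1$, $R_j\cdot\pi^*N=3$. By the Hurwitz formula, the form given in \eqref{eigen} by a section with divisor $D$ on $S$ has the following divisor on $X'$:
\begin{align*}
a=(2,2,2):&\quad \pi^*\bigl(\mu^*D+E-\tfrac23\mu^*G+\tfrac23B\bigr)=\pi^*(\mu^*D-E)+2R,\\
a=(1,1,1):&\quad \pi^*\bigl(\mu^*D+E-\tfrac13\mu^*G+\tfrac23B\bigr)=\pi^*\bigl(\mu^*D+\tfrac13B\bigr)+R\ \ge\ 2R .
\end{align*}
Thus $K_{X'}\equiv\pi^*N+2R$, the fixed part of $|K_{X'}|$ is $2R$, and the moving part is base point free. Since $K_{X'}R_j=1$, the divisor $K_{X'}$ is nef, and $X$ is the minimal resolution of $X'$. Finally $K_X^2=9N^2+12k-4k$ and $3\deg\Sigma=(\pi^*N)^2=9N^2$.
\end{proof}

On $\PP^1\times\PP^1$ we use coordinates $(t,x)$. We write $F$ for the class of $\{t=\mathrm{const}\}$ and $H$ for the class of $\{x=\mathrm{const}\}$.

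\begin{Lemma}\label{quadric}
Let $S=\PP^1\times\PP^1$ and $G\equiv 6H+3bF$ with $b\ge2$. Then
\[
h^0(K_S+L)=b-1,\qquad N^2=8(b-1)-s,\qquad -K_WN=4b-s.
\]
Suppose that $G$ contains three curves $\Gamma_j\equiv 2H+b_jF$ with $b_j\le 2b-2$, no two with a common component, each having exactly one branch through every special point. Then $|N|$ is base point free.
\end{Lemma}

\begin{proof}
The formulas follow from $K_S+L\equiv(b-2)F$ and $K_S+2L\equiv 2H+(2b-2)F$. If $\Gamma_j'$ is the strict transform of $\Gamma_j$, then $N\equiv\Gamma_j'+(2b-2-b_j)\mu^*F$. The three curves $\Gamma_j'$ have no common point, because the strict transform of $G$ has only nodes.
\end{proof}

\section{Constructions of the surfaces in Theorem \ref{thm1}}

\subsection{The main construction: $p_g=11$}\label{main}

\subsubsection{The branch curves}
Let $S=\PP^1\times\PP^1$ and $\rho(t,x)=(\omega t,\omega x)$. For $r\in\CC\setminus\{1,-2,\omega,\omega^2\}$ put $\beta=(r-1)/(r+2)$. Consider the fibre $F_0=\{t=1\}$ and the following smooth curves of class $H+F$:
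\[
C_0:\ x=\frac{rt-1}{t+r+1},\qquad\qquad C_0':\ x=\beta\,\frac{(r+1)t+1}{r-t}.
\]
With indices in $\ZZ_3$, let $F_j,C_j,C_j'$ be their images under $\rho^j$. Put $P_j=(\omega^j,\omega^j)$ and $P_j'=(\omega^j,\beta\omega^j)$; these are two distinct points of $F_j$. Substituting $t=1,\omega,\omega^2$ shows that
\[
P_j',\ P_{j+1},\ P_{j+2}\in C_j,\qquad\qquad P_j,\ P'_{j+1},\ P'_{j+2}\in C_j' .
\]
We define
\[
G_j=F_{j-1}+C_j+C'_{j+1}\equiv 2H+3F .
\]

Any two of the six curves $C_j,C_j'$ have intersection number $2$. For $i\ne j$ we have $C_i\cap C_j'=\{P_j,P_i'\}$. Therefore a point of multiplicity at least $3$ on $G$, other than the six points $P_j,P_j'$, lies either on all three curves $C_j$ or on all three curves $C_j'$, and on no other component.

Suppose first that $r=0$. Then $C_0$ is $x(t+1)=-1$ and $C_0'$ is $2tx=t+1$. They meet at the two distinct roots of $t^2+4t+1$. The curves $C_j$ all pass through $(\infty,0)$, and any two of them also share one of the points $P_i$. Likewise the curves $C_j'$ all pass through $(0,\infty)$, and any two of them share one of the points $P_i'$. So the six curves are pairwise transversal for $r=0$, and hence also for general $r$.

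Now let $r$ be general. The curves $C_0$ and $C_1$ meet in $P_2\notin C_2$ and in one more point. A common point of $C_0,C_1,C_2$ would thus be unique, and so fixed by $\rho$. But the fixed points of $\rho$ are the four points of $\{0,\infty\}^2$, and none of them lies on $C_0$. The same argument applies to $C_0',C_1',C_2'$. Hence the singular points of $G$ are nodes and the six points $P_j,P_j'$, which are of type II. The two special points at which $G_{j+1}$ and $G_{j+2}$ are both double are $P_j$ and $P'_{j+1}$.

\subsubsection{The invariants and the canonical map}
For mixed $a$ we have $K_S+L_a\equiv F$. If $a_j=0$, then $\JJ_a$ is the ideal of $\{P_j,P'_{j+1}\}$. These two points lie on different fibres, so $\OO_S(K_S+L_a)\otimes\JJ_a$ has $h^0=h^1=0$.

Lemma \ref{quadric} applies with $b=3$, $s=6$ and $\Gamma_j=C_j+C_j'$. It gives $N^2=10$ and $-K_WN=6$. By Proposition \ref{criterion}, $X$ is a canonical cover of degree $3$ with base point free canonical system, and
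\[
K_X^2=90,\qquad p_g(X)=11,\qquad q(X)=0,\qquad\deg\Sigma=30 .
\]

\subsection{Variations}

\subsubsection{Variation 1: $p_g=9$}
Take $r=0$ in Section \ref{main}. We saw that there are exactly two further special points, $(\infty,0)$ and $(0,\infty)$. Both are of type I, so $\JJ_a$ is trivial there for mixed $a$. Each $\Gamma_j$ has one branch through each of them. Now $s=8$, $N^2=8$ and $-K_WN=4$. We obtain a canonical cover of degree $3$ with base point free canonical system, and
\[
K_X^2=72,\qquad p_g(X)=9,\qquad q(X)=0,\qquad\deg\Sigma=24 .
\]

\subsubsection{Variation 2: $p_g=10$}
Let $C_1,C_2,C_3\subset\PP^1\times\PP^1$ be the graphs of
\[
f_1=\frac{2t}{7t^2-8t+3},\qquad f_2=\frac{3-t}{t(t+1)},\qquad f_3=\frac{t^2-4t+5}{2t}.
\]
All zeros and poles of these functions are simple, $f_i(1)=1$, and
\begin{gather*}
f_1-f_2=\frac{9(t-1)^3}{t(t+1)(7t^2-8t+3)},\qquad f_3-f_2=\frac{(t-1)^3}{2t(t+1)},\\
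f_3-f_1=\frac{(t-1)^3(7t-15)}{2t(7t^2-8t+3)} .
\end{gather*}
For $i\neq j$ we have $C_iC_j=4$, and the point $(1,1)$ contributes $3$. The remaining intersection point is $(\infty,0)$ for $C_1,C_2$, is $(0,\infty)$ for $C_2,C_3$, and lies over $t=15/7$ for $C_1,C_3$. For general $\lambda\in\CC$ put
\begin{align*}
G_1&=\{x=0\}+C_1&&\equiv 2H+2F,\\
G_2&=\{t=0\}+\{x=\infty\}+\{x=\lambda t\}&&\equiv 2H+2F,\\
G_3&=\{t=\infty\}+C_2+C_3&&\equiv 2H+5F .
\end{align*}
Apart from nodes, the singular points of $G$ are as follows:
\[
\begin{array}{c|ccccc}
(t,x)&(0,0)&(\infty,0)&(0,\infty)&(\infty,\infty)&(1,1)\\ \hline
m&(2,2,0)&(2,0,2)&(0,2,2)&(0,2,2)&(1,0,2)\\
\text{type}&\mathrm{II}&\mathrm{II}&\mathrm{II}&\mathrm{II}&\mathrm{III}
\end{array}
\]
For mixed $a$ we have $K_S+L_a\equiv a_3F$. The projection to the $t$-line maps the scheme defined by $\JJ_a$ isomorphically onto the following divisor:
\[
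\begin{array}{c|c|c|c|c}
(2,1,0),\ (1,2,0)&(2,0,1)&(0,2,1)&(1,0,2)&(0,1,2)\\ \hline
{[0]}&[1]+[\infty]&[0]+[\infty]&2[1]+[\infty]&[0]+[1]+[\infty]
\end{array}
\]
In each case the degree is $a_3+1$, so $\OO_S(K_S+L_a)\otimes\JJ_a$ has $h^0=h^1=0$.

Lemma \ref{quadric} applies with $b=3$, $s=7$ and the three curves
\[
\{x=0\}+C_3,\qquad \{x=\infty\}+C_1,\qquad \{x=\lambda t\}+C_2 .
\]
It gives $N^2=9$ and $-K_WN=5$. We obtain a canonical cover of degree $3$ with base point free canonical system, and
\[
K_X^2=81,\qquad p_g(X)=10,\qquad q(X)=0,\qquad\deg\Sigma=27 .
\]

\subsubsection{Variation 3: fixed curves}
Let $S=\PP^2$, with coordinates $x_1,x_2,x_3$ indexed modulo $3$, and put $r_i=x_{i+1}/x_i$. Fix $k\in\{0,1,2,3\}$. Set $c_i=1/4$ for $1\le i\le k$ and $c_i=3$ for $k<i\le 3$. We take the three triangles
\[
G_i=\{x_i=0\}+\{r_i=2\}+\{r_{i-1}=c_{i-1}\}.
\]
The vertex $x_i=x_{i+1}=0$ is of type II, with $G_i$ and $G_{i+1}$ double. The other singular points of $G$ on the coordinate lines are nodes.

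Off the coordinate lines, three components meet exactly when the corresponding values of $r_1,r_2,r_3$ have product $1$. This happens at the $k$ points
\[
r_i=1/4,\quad r_{i+1}=r_{i+2}=2\qquad(1\le i\le k).
\]
Such a point lies on two lines of $G_{i+1}$ and one line of $G_{i+2}$, so it is of type IV.

For mixed $a$ we have $K_S+L_a\equiv0$, and $\JJ_a$ is the ideal of one vertex. So $h^0(\JJ_a)=h^1(\JJ_a)=0$. Also $K_S+L\equiv0$ and $N\equiv-K_W$. A line through two vertices contains no point of type IV, and a line through one vertex contains at most two of them. So no four of the $3+k\le 6$ special points are collinear. Hence $W$ is a weak del Pezzo surface of degree $6-k\ge3$, and $|N|$ is base point free \cite{Dem}. Proposition \ref{criterion} gives a canonical cover of degree $3$ with
\[
K_X^2=54-k,\qquad p_g(X)=8-k,\qquad q(X)=0,\qquad\deg\Sigma=18-3k,
\]
whose canonical base locus consists of $k$ elliptic curves.

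\subsection{Covers of fake projective planes: $p_g=12$ and $13$}

\subsubsection{Construction and computation of invariants}
A fake projective plane is a surface $P$ of general type with $p_g=q=0$ and $K_P^2=9$. It has $b_2(P)=1$, and $K_P$ is three times a generator of $\operatorname{Num}(P)$.

We use the following result of Cartwright and Steger \cite{CS}. For $n=13$ and $n=14$ there is a fake projective plane $P$ with an automorphism $\sigma$ of order $3$ such that $\pi_1(P/\sigma)\cong\ZZ_n$. See \cite[\S4]{Ri1} for $n=13$ and \cite[\S\S1, 3]{BF} for $n=14$. By \cite{Ke}, the singularities of $P/\sigma$ are three points of type $A_2$, and $K_{P/\sigma}^2=3$.

As in \cite{Ri1}, let $Y\to P/\sigma$ be the universal cover and put $X=P\times_{P/\sigma}Y$. Since $3\nmid n$, the surface $X$ is connected. It is an \'etale $\ZZ_n$-cover of $P$ and a $\ZZ_3$-cover of $Y$, and
\[
K_X^2=9n,\qquad K_Y^2=3n,\qquad\chi(\OO_X)=\chi(\OO_Y)=n .
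\]
The $\ZZ_n$-invariant part of $H^2(X,\mathbb R)$ is spanned by $K_X$. If $\alpha\neq0$ were a holomorphic $1$-form which is an eigenvector for $\ZZ_n$, then $i\alpha\wedge\bar\alpha$ would give a non-zero invariant class of square zero. Hence $q(X)=q(Y)=0$ and $p_g(X)=p_g(Y)=n-1$. So the canonical map of $X$ factors through that of $Y$.

\subsubsection{The canonical map and the canonical image}
Let $|M|$ be the moving part of $|K_X|$. The fixed part is $\ZZ_n$-invariant, so it descends to $P$. Hence $M\sim\frac j3K_X$ with $j\in\{1,2,3\}$, and $M^2=nj^2$. If $|M|$ were composed with a pencil, then $M\equiv(n-2)\Phi$ for some divisor $\Phi$, because $q(X)=0$. This is impossible, since $0<M^2\le 9n<(n-2)^2$. So $\Sigma$ is a surface, of degree at least $n-3$.

The canonical map of $Y$ therefore has degree at most $3n/(n-3)<4$. Lemma \ref{free}, with $\ell=13$ or $\ell=7$, gives $p_g(\Sigma)>0$. By \eqref{basic} we get $\deg\Sigma\ge3n-10>K_Y^2/2$. Thus the canonical map of $Y$ is birational, and $X$ is a canonical cover of degree $3$.

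From $nj^2\ge3\deg\Sigma\ge9n-30>4n$ we get $j=3$, so there is no fixed part. The integer $9n-3\deg\Sigma$ lies between $0$ and $30$. It is divisible by $3$, and also by $n$, by \eqref{basepts} and the freeness of the action. So it is zero. Hence $|K_X|$ is base point free and $\deg\Sigma=3n$. This gives the first two rows of Theorem \ref{thm1}.

\subsection{A cover of Beauville's surface: ten base points}

\subsubsection{Construction and computation of invariants}
Let $V=\FF_{25}$, viewed as a plane over $\FF_5$, and let $\rho\in SL(V)$ be multiplication by a primitive cube root of unity. Let $v_1=1$ and let $v_2$ generate $\FF_{25}^*$. The six vectors $\rho^jv_i$ span six different lines.

Fix a non-zero alternating form on $V$. Let $\mathcal H=V\times\FF_5$ be the Heisenberg group, with product $(v,a)(v',a')=(v+v',a+a'+\langle v,v'\rangle)$ and centre $Z=\FF_5$. We let $\rho$ act by $(v,a)\mapsto(\rho v,a)$. Put $h_i=(v_i,-\frac13\langle v_i,\rho v_i\rangle)$, so that $h_i\cdot\rho(h_i)\cdot\rho^2(h_i)=1$. The elements
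\[
h_i,\qquad\rho,\qquad(h_i\rho)^{-1}
\]
have orders $5,3,3$, have product $1$, and generate $\mathcal H\rtimes\langle\rho\rangle$. They define a Galois cover $D_i\to\PP^1$ with three branch points.

The map $D_i\to C_i:=D_i/Z$ is \'etale. The curve $C_i$ is a $V$-cover of $D_i/\mathcal H\cong\PP^1$ with three branch points and local monodromies $v_i,\rho v_i,\rho^2v_i$. So it is the Fermat quintic. Put
\[
X=(D_1\times D_2)/\mathcal H,\qquad X_0=(C_1\times C_2)/V,
\]
where both actions are diagonal and free. The surface $X_0$ is Beauville's surface with $K^2=8$ and $p_g=q=0$ \cite[Exercise X.13]{Be3}. The map $X\to X_0$ is an \'etale $\ZZ_5$-cover, and $q(X)=0$ because $D_i/\mathcal H\cong\PP^1$. Thus $K_X$ is ample, $K_X^2=40$ and $p_g(X)=4$.

The diagonal action of $\rho$ induces an automorphism $\sigma$ of $X$ and of $X_0$, which commutes with $\ZZ_5$. On $C_i$ the element $\rho$ has two fixed points, one over each branch point of order $3$, with tangent eigenvalues $\omega$ and $\omega^2$. The group $V$ acts simply transitively on the coset $V\rho$ by conjugation. So the fixed points of $\sigma$ on $X_0$ correspond to the four fixed points of $\rho$ on $C_1\times C_2$. They give two points of type $A_2$ and two points of type $\frac13(1,1)$ on $X_0/\sigma$.

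The group $\ZZ_5$ acts freely on $Y=X/\sigma$, with quotient $X_0/\sigma$. So $Y$ has ten singular points of each type. By Proposition \ref{Z3}, its minimal resolution $\tilde Y$ has $K_{\tilde Y}^2=10$ and $\chi(\OO_{\tilde Y})=5$. Hence $p_g(\tilde Y)=4$, the canonical map of $X$ factors through $Y$, and $|K_X|$ has at least ten base points.

\subsubsection{Curves on $X_0$}
The group $\operatorname{Num}(X_0)$ has a basis $\Phi_1,\Phi_2$ given by reduced multiple fibres of the two maps $X_0\to C_i/V$, with $\Phi_i^2=0$ and $\Phi_1\Phi_2=1$. We say that a divisor has type $(a,b)$ if its class is $a\Phi_1+b\Phi_2$. Effective divisors have $a,b\ge0$, and $K_{X_0}$ has type $(2,2)$. Let $\eta$ be the $5$-torsion class defining $X\to X_0$; it is $\sigma$-invariant. By Riemann--Roch and $p_g(X)=4$, each system $|K_{X_0}+k\eta|$ with $1\le k\le4$ consists of one divisor $\Delta_k$.

\begin{Lemma}\label{curves}
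\begin{enumerate}
\item[(i)] The divisors $\Delta_k$ are reduced and irreducible.
\item[(ii)] Every $\sigma$-invariant effective divisor of type $(2,2)$ is one of the $\Delta_k$. There is no $\sigma$-invariant effective divisor of type $(1,1)$.
\item[(iii)] An effective divisor of type $(a,0)$ or $(0,a)$ with $a<5$ contains no fixed point of $\sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A line bundle $\mathcal L$ of type $(a,b)$ pulls back to $\mathcal L_1\boxtimes\mathcal L_2$ on $C_1\times C_2$, where $\mathcal L_1,\mathcal L_2$ are $V$-invariant of degrees $5a,5b$. Let $o(\mathcal L)\in H^2(V,\CC^*)\cong\ZZ_5$ be the obstruction to linearizing $\mathcal L_1$. The obstruction for $\mathcal L_2$ is $-o(\mathcal L)$. The map $o$ is additive and $o(K_{X_0})=0$. Also $o(\eta)\ne0$, because $\mathcal H$ is not abelian.

(i) Suppose that $\mathcal L$ is effective and $o(\mathcal L)\ne0$. Then $H^0(\mathcal L_i)$ is a non-zero projective representation of $V$ with non-trivial class, so its dimension is at least $5$. Clifford's theorem and Riemann--Roch give $\deg\mathcal L_i\ge8$, hence $a,b\ge2$. Some irreducible component of $\Delta_k$ has $o\ne0$, and this component must be the whole of $\Delta_k$.

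(ii) Let $D$ be invariant of type $(2,2)$. Choose $k$ such that $\mathcal L=\OO(D-K_{X_0}-k\eta)$ has $o(\mathcal L)=0$. A $V$-linearized line bundle on the Fermat quintic is given by a combination of the three reduced ramification fibres, each of which is a line section. So both $\mathcal L_i$, having degree zero, are trivial. Thus $\mathcal L$ corresponds to a character of $V$. This character is $\rho$-invariant, hence trivial. So $D\in|K_{X_0}+k\eta|$, and $k\ne0$ since $p_g(X_0)=0$. The double of an invariant effective divisor of type $(1,1)$ would then contradict (i).

(iii) Such a divisor is supported on multiple fibres, and $\sigma$ permutes the three multiple fibres of each fibration cyclically.
\end{proof}

\subsubsection{The canonical map and the canonical image}
Let $s_k\in H^0(K_X)$ be the $\ZZ_5$-eigenvector corresponding to $\Delta_k$. By Lemma \ref{curves}(i), $|K_X|$ has no fixed part. Each eigenspace of $\operatorname{Sym}^2H^0(K_X)$ is spanned by two monomials in the $s_k$, and these have different divisors. So $\Sigma\subset\PP^3$ lies on no quadric. If $\Sigma$ were a curve, it would be a twisted cubic, because $q(X)=0$. Hence $\Sigma$ is a surface of degree at least $3$.

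Let $\delta$ be the degree of the canonical map of $Y$. By \eqref{basepts}, $40-3\delta\deg\Sigma$ is at least $10$ and is divisible by $5$. So $\delta\deg\Sigma\in\{5,10\}$ and $\delta\le2$. Lemma \ref{free} gives $p_g(\Sigma)>0$, hence $p_g(\Sigma)=4$.

If $\delta\deg\Sigma=5$, then $\tilde Y$ is birational to a quintic, and so $h^0(mK_{\tilde Y})\le\frac52m^2+O(m)$. This contradicts Riemann--Roch, since $K_{\tilde Y}^2=10$. Hence $\delta\deg\Sigma=10$. By \eqref{basepts}, the ten base points found above are the only ones, and each has $e_P=1$. They are resolved by one blow-up each, so $|K_{\tilde Y}|$ is base point free. The last row of Theorem \ref{thm1} now follows from the next statement.

\begin{Proposition}
The canonical map of $\tilde Y$ is birational.
\end{Proposition}

\begin{proof}
Let $T=\tilde Y/\ZZ_5$ be the minimal resolution of $X_0/\sigma$. It has $K_T^2=2$, $p_g=q=0$ and $b_2=8$, and is one of the product-quotient surfaces of \cite{BP}. Its exceptional curves are two $(-3)$-curves $E_1,E_2$ and two chains of two $(-2)$-curves.

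Let $\Gamma\subset T$ be any other irreducible curve. Let $(a,b)$ be the type of the corresponding $\sigma$-invariant curve on $X_0$, and put $m_i=\Gamma E_i$. Then
\begin{equation}\label{numer}
3K_T\Gamma=2(a+b)-m_1-m_2,\qquad 3\Gamma^2\le2ab-m_1^2-m_2^2,
\end{equation}
with equality in the second formula if $\Gamma$ is disjoint from the two chains. If $\Gamma$ is a $(-2)$-curve, this gives $m_1+m_2=2(a+b)$ and $a^2+ab+b^2\le3$, which Lemma \ref{curves} excludes. So the two chains contain all the $(-2)$-curves of $T$.

Suppose that $\delta=2$, and let $\iota$ be the covering involution of the minimal surface $\tilde Y$. It commutes with $\ZZ_5$. It acts trivially on $H^0(K_{\tilde Y})$, because $p_g(\Sigma)=4$. As $|K_{\tilde Y}|$ is base point free, $\iota$ acts by $-1$ on the tangent space at each fixed point. By the holomorphic Lefschetz formula there are $20$ fixed points. So the induced involution of $T$, also denoted by $\iota$, has $4$ fixed points. By the topological Lefschetz formula, the anti-invariant part of $H^2(T,\mathbb Q)$ has dimension $3$.

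If $\iota$ preserved each chain, it would have three fixed points on each. So it exchanges the chains. Let $\Lambda\subset H^2(T,\mathbb Q)$ be the orthogonal complement of the four $(-2)$-curves. We conclude that
\begin{equation}\label{anti}
\text{the anti-invariant part of $\Lambda$ has dimension $1$.}
\end{equation}
Moreover $\iota(E_i)\ne E_i$. Otherwise $\iota$ would preserve one of the five curves of $\tilde Y$ above $E_i$. The canonical map sends that curve isomorphically onto a line, so $\iota$ would fix it pointwise.

\emph{Case 1: $\iota(E_1)\ne E_2$.} Then $\Gamma=\iota(E_1)$ is a non-exceptional $(-3)$-curve disjoint from the chains. By \eqref{numer},
\[
m_1+m_2=2(a+b)-3,\qquad m_1^2+m_2^2=2ab+9 .
\]
Hence $(2(a+b)-3)^2\le(a+b)^2+18$, so $a+b\le4$. The solutions are $\{a,b\}=\{m_1,m_2\}=\{3,0\}$, and $a=b=2$ with $\{m_1,m_2\}=\{4,1\}$. The first is excluded by Lemma \ref{curves}(iii). By Lemma \ref{curves}(ii), $\Gamma$ therefore comes from some $\Delta_k$.

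The divisor of $s_k$ on $\tilde Y$ descends to an $\iota$-invariant divisor on $T$. This divisor is numerically equivalent to $K_T$, and is the sum of $\Gamma$ and exceptional curves. Intersecting with the exceptional curves shows that it equals $\Gamma+E_j$, where $m_j=4$. By invariance $j=1$, so $\iota(E_1)\sim K_T-E_1$. In the same way $\iota(E_2)\sim K_T-E_2$. The classes $2E_1-K_T$ and $2E_2-K_T$ are then anti-invariant and lie in $\Lambda$. They have square $-14$ and product $-2$, so they are independent. This contradicts \eqref{anti}.

\emph{Case 2: $\iota(E_1)=E_2$.} By \eqref{anti}, $\iota$ acts trivially on the orthogonal complement of the six exceptional curves. So it preserves the two fibrations $T\to C_i/Q\cong\PP^1$, where $Q=V\rtimes\langle\rho\rangle$. On each base it exchanges the two branch points of order $3$, which are the images of $E_1$ and $E_2$. It fixes the branch point of order $5$, which carries the only other singular fibre.

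Let $U_i$ be the complement of the three branch points, and let $\psi_i\colon\pi_1(U_i)\to Q$ be the monodromy of $C_i$. Over $U_1\times U_2$, the surface $T$ is the covering associated with the subgroup
\[
\Pi=\{(\gamma_1,\gamma_2):\psi_1(\gamma_1)=\psi_2(\gamma_2)\}\subset\pi_1(U_1)\times\pi_1(U_2).
\]
After composing with inner automorphisms, the automorphisms of $\pi_1(U_1)$ and $\pi_1(U_2)$ induced by $\iota$ preserve $\Pi$. So they preserve $\ker\psi_1$ and $\ker\psi_2$, and induce the same automorphism $\theta$ of $Q$.

By the action on the branch points, $\theta$ inverts $Q/V$ and preserves both conjugacy classes $\{v_i,\rho v_i,\rho^2v_i\}$. The first property gives $\theta\rho\theta^{-1}=\rho^{-1}$ in $GL(V)$. So $\theta$ acts on each of the two classes as a transposition, and fixes a vector in each. These two vectors are independent. Hence $\theta$ is the identity on $V$, contradicting $\theta\rho\theta^{-1}=\rho^{-1}$.
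\end{proof}

\section{Proof of Theorem \ref{thm2}}

\subsection{Construction of the surface with $q=2$}\label{q2}
On $S=\PP^1\times\PP^1$ take the following curves of class $2H+2F$:
\begin{align*}
G_1&=\{t=0\}+\{x=\infty\}+\{x=2t\},\\
G_2&=\{t=\infty\}+\{x=0\}+\{2x=t\},\\
G_3&=\{xt=3\}+\{3xt=1\}.
\end{align*}
The singular points of $G$ are eight nodes and four points of type II. We have $m=(2,2,0)$ at $(0,0)$ and $(\infty,\infty)$, $m=(2,0,2)$ at $(0,\infty)$, and $m=(0,2,2)$ at $(\infty,0)$.

For mixed $a$ we have $K_S+L_a\equiv0$. The ideal $\JJ_a$ defines two points if $a_3=0$, and one point otherwise. Thus $h^0(\JJ_a)=0$ in all six cases, while $h^1(\JJ_a)=1$ for the two vectors with $a_3=0$ and $h^1(\JJ_a)=0$ for the other four.

Lemma \ref{quadric} applies with $b=2$, $s=4$ and the three curves
\[
\{x=0\}+\{x=\infty\},\qquad\{x=2t\}+\{xt=3\},\qquad\{2x=t\}+\{3xt=1\}.
\]
It gives $N^2=-K_WN=4$. By Proposition \ref{criterion}, $X$ is a Galois canonical cover of degree $3$ with base point free canonical system, and
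\[
K_X^2=36,\qquad p_g(X)=6,\qquad q(X)=2,\qquad\deg\Sigma=12 .
\]

\subsection{Construction of the surface with $q=1$}
Let $X$ and $Y$ be as in Section \ref{q2}. No $G_i$ has a non-special node, so $X$ is the normalization of $W$ in $\CC(X)$. Put
\[
u=x/t,\qquad U=u+u^{-1},\qquad U'=xt+(xt)^{-1}.
\]
After rescaling $w$ by a rational function on $S$, we have $\CC(Y)=\CC(t,x,w)$ and $\CC(X)=\CC(t,x,w,z)$, where
\[
w^3=\Bigl(U-\frac52\Bigr)\Bigl(U'-\frac{10}3\Bigr),\qquad z^3=\frac{u-2}{u(1-2u)} .
\]
The formula $\tau(t,x,w,z)=(t^{-1},x^{-1},w,z^{-1})$ defines an involution of $X$. Together with $\sigma\colon z\mapsto\omega z$ it generates a symmetric group $\mathfrak S_3$. On $W$ the involution fixes only the four points $(\pm1,\pm1)$, so its fixed points on $X$ are isolated. Therefore the minimal resolution $X_1$ of $X/\tau$ is minimal of general type, with $K_{X_1}^2=18$.

The eigenvalues of $\sigma$ on $H^0(\Omega^1_X)$ are $\omega$ and $\omega^2$, and $\tau$ exchanges the eigenspaces. Thus $q(X_1)=1$. By \eqref{eigen}, a basis of $H^0(K_X)$ consists of the forms
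\[
h\,\frac{dt\wedge dx}{t\,x\,w^2},\qquad h\in\{w,\ 1,\ x,\ x^{-1},\ t,\ t^{-1}\}.
\]
The $\tau$-invariant forms are spanned by those with $h=w$, $1$, $\xi$, $\theta$, where $\xi=x+x^{-1}$ and $\theta=t+t^{-1}$. So $p_g(X_1)=4$, and the canonical image $\Sigma_1$ of $X_1$ has function field $\CC(w,\xi,\theta)$.

We have $U+U'=\xi\theta$ and $UU'=\xi^2+\theta^2-4$. Hence
\[
w^3=\xi^2+\theta^2-4-\tfrac52\xi\theta+\tfrac{25}3-\tfrac56U,
\]
and $U\in\CC(\Sigma_1)$. Since $\CC(t,x)^\tau=\CC(\xi,\theta,U)$, we get $\CC(\Sigma_1)=\CC(Y)^\tau=\CC(X)^{\mathfrak S_3}$. The four forms above are $\mathfrak S_3$-invariant, so $p_g(\Sigma_1)=4$. Thus $X_1$ is a canonical cover of degree $3$. It is not Galois, because $\langle\tau\rangle$ is not normal in $\mathfrak S_3$.

Finally, $\deg\Sigma_1\ge[\CC(\Sigma_1):\CC(\xi,\theta)]=6$ and $3\deg\Sigma_1\le K_{X_1}^2=18$. So $\deg\Sigma_1=6$. The equality $3\deg\Sigma_1=K_{X_1}^2$ excludes a fixed part, by the Hodge index theorem, and excludes base points, by \eqref{basepts}.

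\subsection{The bound on the irregularity}
Let $X$ be a canonical cover of degree $d\ge3$ with $q(X)\ge3$, and put $p=p_g(X)\ge4$. By \eqref{basic} we have $d=3$, $q(X)=3$ and
\begin{equation}\label{range}
9p-21\le K_X^2\le9p-18 .
\end{equation}
Let $Y$ be the minimal model of $\Sigma$. We reach a contradiction in three steps.

\medskip
\emph{Step 1: $q(Y)=0$.} Comparing canonical volumes gives $3K_Y^2\le K_X^2$, so $K_Y^2\le3p-6$. A minimal surface with birational canonical map satisfies $K^2\ge3p_g+q-7$ \cite[Th\'eor\`eme 3.2]{De}. Hence $q(Y)\le1$. If $q(Y)=1$, then $K_Y^2<3\chi(\OO_Y)$. By \cite[Theorem 3.1]{Ho}, the Albanese map of an irregular minimal surface of general type with $K^2<3\chi$ is a fibration in hyperelliptic curves. This is impossible, since the canonical map of $Y$ is birational.

\medskip
\emph{Step 2: there are a fibration $f\colon X\to B$ onto a curve of genus $3$, a triple cover $B\to\PP^1$ and a pencil $Y\dashrightarrow\PP^1$ such that $X$ is birational over $B$ to $Y\times_{\PP^1}B$.}

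Let $\mathcal G=\ZZ_3$ or $\mathfrak S_3$ be the group of the Galois closure of $\CC(X)/\CC(Y)$. Let $Z$ be a smooth projective model of the closure on which $\mathcal G$ acts, and let $\sigma\in\mathcal G$ have order $3$. Denote by $V_1,V_2\subset H^0(\Omega_Z^1)$ the eigenspaces of $\sigma$ for $\omega,\omega^2$.

If $\mathcal G=\ZZ_3$, then $\sigma$ acts trivially on $H^0(K_Z)$ and $\dim V_1+\dim V_2=3$. If $\mathcal G=\mathfrak S_3$, write $\CC(X)=\CC(Z)^\tau$. The two-dimensional irreducible representation occurs in $H^0(\Omega_Z^j)$ with multiplicity $h^0(\Omega^j_X)-h^0(\Omega^j_Y)$. So again $\sigma$ acts trivially on $H^0(K_Z)$, and now $\dim V_1=\dim V_2=3$. In both cases we may assume that $\dim V_1\ge2$.

The wedge product of two forms in $V_1$ has eigenvalue $\omega^2$, so it vanishes. By the Castelnuovo--de Franchis theorem, $V_1$ is pulled back from the base $D$ of a fibration $Z\to D$ with connected fibres. This fibration is determined by any non-zero $1$-form pulled back from $D$. Hence $\sigma$ acts on $D$, non-trivially.

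Let $g_0$ be the genus of $D/\sigma$, and let $a,b$ be the numbers of branch points with the two possible local monodromies. The two non-trivial eigenspaces of $\sigma$ on $H^0(K_D)$ have dimensions
\[
g_0-1+\frac{a+2b}3\qquad\text{and}\qquad g_0-1+\frac{2a+b}3 .
\]
If one of these numbers is $0$, the other is at most $1$. Since $\dim V_1\ge 2$, some non-zero form in $V_2$ is also pulled back from $D$.

If $\mathcal G=\ZZ_3$, put $B=D$; we have just seen that $g(B)\ge3$. If $\mathcal G=\mathfrak S_3$, then $V_2=\tau^*V_1$ is pulled back by the $\tau$-conjugate fibration. The two fibrations share a non-zero $1$-form, so they coincide. Thus $\mathfrak S_3$ acts faithfully on $D$, and we put $B=D/\tau$. The $\tau$-invariant part of $V_1\oplus V_2$ descends to $B$, so $g(B)\ge3$.

In both cases $\CC(B)=\CC(D)\cap\CC(X)$. So $X$ has a fibration onto $B$, and $g(B)=3$ because $q(X)=3$. The field $\CC(D)^{\mathcal G}=\CC(B)\cap\CC(Y)$ is algebraically closed in $\CC(Y)$, has index $3$ in $\CC(B)$, and is rational by Step 1. Since $\CC(B)\not\subset\CC(Y)$, we have $\CC(X)=\CC(Y)\CC(B)$. This proves Step 2.

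\medskip
\emph{Step 3: the contradiction.} Let $h\colon Y'\to\PP^1$ be a resolution of the pencil. The general fibres of $f$ and $h$ have the same genus $g$. We have $g\ge3$, because the canonical map of $Y$ is birational. Write
\[
h_*\OO(K_{Y'})=\bigoplus_{i=1}^g\OO_{\PP^1}(a_i).
\]

Suppose that some $a_i\ge2$. Then a non-zero $2$-form on $Y'$ vanishes on two general fibres of $h$. Its pull-back $\alpha$ to $X$ vanishes on $f^*\mathfrak d$, where $\mathfrak d$ is the pull-back to $B$ of a divisor of degree $2$ on $\PP^1$. As $\deg\mathfrak d=6$, Riemann--Roch gives $h^0(B,\mathfrak d)=4$. Only a three-dimensional subspace of $H^0(B,\mathfrak d)$ lies in $\CC(\PP^1)$. So there is $\phi\in\CC(B)\setminus\CC(\PP^1)$ such that both $\alpha$ and $\phi\alpha$ are holomorphic on $X$. As a ratio of holomorphic $2$-forms, $\phi$ lies in $\CC(\Sigma)=\CC(Y)$. This contradicts $\CC(B)\cap\CC(Y)=\CC(\PP^1)$.

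Hence $a_i\le1$ for all $i$, and $p\le2g$. On the other hand, by \cite{Be2},
\[
p-2=\chi(\OO_X)\ge(g-1)(g(B)-1)=2g-2,
\]
and equality holds only if $f$ is a fibre bundle, in which case $K_X^2=8\chi(\OO_X)$. Therefore $p=2g\ge6$ and $K_X^2=8p-16$. But then \eqref{range} gives $p\le5$. This contradiction completes the proof of Theorem \ref{thm2}. \qed

\end{document}
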